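\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CA}{\mathfrak{A}}
\newcommand{\CB}{\mathfrak{B}}
\newcommand{\RS}{\mathrm{S}}
\newcommand{\RB}{\mathrm{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sph}{Sph}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Positive spheres of JB$^*$-algebras and order unit spaces]{Positive spheres determine JB$^*$-algebras and order unit spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\CA$ and $\CB$ be arbitrary JB$^*$-algebras, with or without a unit, and let $\RS_{\CA^+}$ and $\RS_{\CB^+}$ be their sets of positive norm-one elements. We prove that every surjective isometry $\Delta:\RS_{\CA^+}\to\RS_{\CB^+}$ extends uniquely to a Jordan $^*$-isomorphism from $\CA$ onto $\CB$. This solves Tingley's problem for positive spheres for all JB$^*$-algebras, and in particular for all C$^*$-algebras. It is enough to assume that $\Delta$ is a non-expansive bijection which preserves the distance $1$.

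By a different method we show that, in the presence of a unit, no product is needed: every surjective isometry between the positive spheres of two order unit spaces extends to a unital linear order isomorphism. This applies to all operator systems.
\end{abstract}

\maketitle

\section{Introduction}

Tingley's problem \cite{Tingley} asks whether a surjective isometry between the unit spheres of two Banach spaces is the restriction of a real linear isometry. Operator algebras have long been one of its main testing grounds (see \cite{PeSurvey}), and a general positive solution has been announced in \cite{OpenAI}. An ordered space $X$ carries a much smaller metric invariant, its \emph{positive sphere} $\RS_{X^+}=\{a\in X: a\ge 0,\ \|a\|=1\}$. An isometry between positive spheres has no evident extension to the whole spheres, so it poses a separate problem. \emph{Tingley's problem for positive spheres} (see \cite{PeSurvey,PS25}) is the question whether every surjective isometry between the positive spheres of two C$^*$-algebras, or of two JB$^*$-algebras, extends to a Jordan $^*$-isomorphism.

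The answer was shown to be affirmative for matrix algebras by G. Nagy \cite{Nagy}, and for $B(H)$ and the compact operators on a separable Hilbert space by A.M. Peralta \cite{Pe19}. C.-W. Leung, C.-K. Ng and N.-C. Wong treated unital commutative C$^*$-algebras \cite{LNW21}, and then von Neumann algebras and AW$^*$-algebras \cite{LNW25}. The non-unital commutative case is due to K. Ezumi, M.-R. Lin and T. Miura \cite{ELM}. In the Jordan setting, Peralta and P. Saavedra \cite[Theorem 5.3]{PS25} solved the problem for JBW$^*$-algebras, provided that the type $I_2$ part of the domain is atomic. That theorem is the starting point of this paper.

The proofs in \cite{LNW25,PS25} begin with a metric characterization of projections, and then extend the induced map between the projection lattices. The characterization has recently been established for all JB$^*$-algebras \cite{PS26}. As reported there, its unital case appears in an earlier paper by the same authors and, for C$^*$-algebras, in the preprint \cite{LNW26} on recovering the Jordan structure from the positive sphere. We have not been able to consult these last two works. They may overlap with our results, and we claim no priority for any case which they cover.

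A general C$^*$-algebra need not contain a non-zero projection. We therefore work with the minimal projections of the bidual, and read their properties from distances to certain subsets of the positive sphere. No classification into types is used, and spin factors and exceptional algebras require no separate treatment.

Section~\ref{sec:trans} provides the main tool, a transitivity theorem with control of distances (Proposition~\ref{p:trans}). It says that finitely many minimal projections of the bidual can be made ``eigenvectors'' of a positive contraction of the algebra, at essentially the same cost in norm as in the bidual.

Section~\ref{sec:diam} deals with bijections which preserve the distance $1$ in both directions. We show that they induce a bijection between the pure states (Proposition~\ref{p:faces}). We also express the transition probability between two pure states as the square of a distance between subsets of the positive sphere (Lemma~\ref{l:faces}).

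In Section~\ref{sec:main} we prove that every surjective isometry between the positive spheres of two arbitrary JB$^*$-algebras extends uniquely to a Jordan $^*$-isomorphism. Thus the atomicity hypothesis in \cite{PS25} can be removed, together with the existence of a predual and of a unit. The conclusion holds for every non-expansive bijection which preserves the distance $1$ (Theorem~\ref{t:main}).

Section~\ref{sec:ous} is independent of the previous ones. It extends the theorem of Peralta and Saavedra in another direction, by solving the problem for all order unit spaces (Theorem~\ref{t:ous}).

\section{Minimal projections in the bidual and a transitivity theorem}\label{sec:trans}

The self-adjoint part of a JB$^*$-algebra is a JB-algebra, and all JB-algebras arise in this way \cite{Wright}. In Sections~\ref{sec:trans}--\ref{sec:main}, $A$ and $B$ denote the self-adjoint parts of two non-zero JB$^*$-algebras $\CA$ and $\CB$. Thus $\RS_{\CA^+}=\RS_{A^+}$. We write $\RB_{A^+}$ for the set of positive elements of norm at most one. We recall the standard facts that we need, all of which can be found in \cite{AS,HOS}.

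The bidual $A^{**}$ is a JBW-algebra, with unit $\one$, which contains $A$ as a subalgebra. The states of $A$ span $A^*$, and are identified with the normal states of $A^{**}$. The set $Q(A)$ of positive functionals of norm at most one is convex and weak$^*$-compact, and its non-zero extreme points are the \emph{pure states}. Each $x\in A$ satisfies $\|x\|=\max|\omega(x)|$, where $\omega$ runs over the pure states, and $x\geq 0$ exactly when all these $\omega(x)$ are non-negative.

The operators $U_x(y)=2x\circ(x\circ y)-x^2\circ y$ are positive and satisfy $U_{U_x(y)}=U_xU_yU_x$. If $q\in A^{**}$ is a projection, then $U_q(A^{**})\circ U_{\one-q}(A^{**})=\{0\}$, and expanding the definition gives
\begin{equation}\label{eq:peirce}
x-U_{\one-q}(x)=3\,q\circ x-2\,q\circ(q\circ x)\qquad(x\in A^{**}).
\end{equation}
By the Shirshov--Cohn theorem \cite[Theorem 7.2.5]{HOS}, the closed subalgebra generated by $\one$ and two elements of $A^{**}$ can be represented isometrically and unitally by self-adjoint operators on a Hilbert space. In such a representation $x\circ y=\frac12(xy+yx)$ and $U_x(y)=xyx$.

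Every state $\rho$ of $A^{**}$, normal or not, satisfies the Cauchy--Schwarz inequality $\rho(x\circ y)^2\le\rho(x^2)\rho(y^2)$. In particular, for a projection $q$,
\begin{equation}\label{eq:support}
\rho(q)=1\quad\Longrightarrow\quad \rho(x)=\rho(q\circ x)=\rho(U_q(x))\quad(x\in A^{**}).
\end{equation}
A non-zero projection $v\in A^{**}$ is \emph{minimal} if $U_v(A^{**})=\mathbb{R}v$. In that case the formula $U_v(x)=\omega_v(x)v$ defines a pure state $\omega_v$ of $A$, and $v\mapsto\omega_v$ is a bijection onto the set of pure states (see also \cite[Proposition 4]{FR}). By \eqref{eq:support}, $\omega_v$ is the only state of $A^{**}$ taking the value $1$ at $v$. The seminorm $\|x\|_v:=\omega_v(x^2)^{1/2}$ is dominated by the norm. From now on, minimal projections are always taken in the bidual.

The following facts are well known. We include the short computations.

\begin{lemma}\label{l:atoms}
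Let $v$ and $w$ be minimal projections. Then the following statements hold:
\begin{enumerate}[$(a)$]
\item $\|v\circ x\|\le\|x\|_v$ for all $x\in A^{**}$. In particular, if $0\le x\le\one$ and $\lambda=\omega_v(x)\in\{0,1\}$, then $v\circ x=\lambda v$.
\item If $p\in A^{**}$ is a projection and $s=\omega_v(p)>0$, then $u=s^{-1}U_p(v)$ is a minimal projection with $u\le p$ and $\omega_v(u)=s$.
\item $\omega_v(w)=\omega_w(v)$. This number $t$ is $0$ if and only if $v\perp w$, and is $1$ if and only if $v=w$.
\item If $v\neq w$, there are minimal projections $\tilde v\perp v$ and $\tilde w\perp w$ such that $v+\tilde v=w+\tilde w$ and $\|v-\tilde w\|=\sqrt t$. Moreover, $\|v+w\|\ge1+\sqrt t$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each part we represent the two elements involved as operators.

$(a)$ We have $\|v\circ x\|\le\|xv\|=\|vx^2v\|^{1/2}=\|x\|_v$. For the second assertion, note that $0\le x^2\le x$ and $0\le(\one-x)^2\le\one-x$, whence $\|x-\lambda\one\|_v=0$.

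$(b)$ From $vpv=sv$ we see that $u=s^{-1}pvp$ is a projection below $p$ with $vuv=sv$. It is minimal because $U_u=s^{-2}U_pU_vU_p$ has its range in $\mathbb{R}u$.

$(c)$ We have $\omega_v(w)=\|wv\|^2=\|vw\|^2=\omega_w(v)$, which vanishes exactly when $vw=0$. If $t=1$, then $v(\one-w)v=0=w(\one-v)w$, so $v\le w\le v$.

$(d)$ By $(b)$, $\tilde v=(1-t)^{-1}U_{\one-v}(w)$ and $\tilde w=(1-t)^{-1}U_{\one-w}(v)$ are minimal projections, orthogonal to $v$ and $w$, respectively. Using $vwv=tv$ and $wvw=tw$ we find
\[
v+\tilde v=(1-t)^{-1}(v-w)^2=w+\tilde w=:q .
\]
Therefore $(v-\tilde w)^2=(v+w-q)^2=q-(v-w)^2=tq$. The last assertion is clear if $t=0$. If $t>0$, take a unit vector $\xi=v\xi$ and put $\eta=t^{-1/2}w\xi$. Then $\xi+\eta$ is an eigenvector of $v+w$ with eigenvalue $1+\sqrt t$.
\end{proof}

Given mutually orthogonal minimal projections $v_1,\dots,v_n$ and $\lambda_1,\dots,\lambda_n\in[0,1]$, we set
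\[
\K(v_1,\dots,v_n;\lambda_1,\dots,\lambda_n):=\{h\in A^{**}:0\le h\le\one,\ v_j\circ h=\lambda_jv_j\text{ for all }j\}.
\]
Call this set $\K$, and put $q=\sum_jv_j$. Then $\sum_j\lambda_jv_j+U_{\one-q}(x)$ belongs to $\K$ whenever $0\le x\le\one$. Conversely, \eqref{eq:peirce} gives
\begin{equation}\label{eq:K}
h=\sum_j\lambda_jv_j+U_{\one-q}(h)\qquad(h\in\K).
\end{equation}
If some $\lambda_j$ equals $1$, then $\K\cap A\subseteq\RS_{A^+}$.

The next result is a quantitative form of Kadison's transitivity theorem \cite{Kadison} (see \cite{BFMP} for transitivity in the Jordan setting). The proof follows the classical scheme of successive approximations.

\begin{proposition}\label{p:trans}
Let $\K$ be as above. Then $\K\cap A\neq\varnothing$, and
\[
\dist(a,\K\cap A)=\dist(a,\K)\qquad\text{for every }a\in A.
\]
\end{proposition}

\begin{proof}
We claim that, given $a\in A$, $h\in\K$ and $\delta>0$, there are $x\in\RB_{A^+}$ and $k\in\K$ with
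\begin{equation}\label{eq:step}
\|x-a\|\le\|a-h\|+\delta\qquad\text{and}\qquad\|x-k\|\le\delta .
\end{equation}
Consider the convex set
\[
D=\big\{x\in\RB_{A^+}:\|x-h\|_{v_j}\le\delta/(5n)\text{ for all }j\big\}.
\]
By the Kaplansky density theorem, the unit ball of $A$ is $\sigma$-strongly dense in that of $A^{**}$, and the product is jointly $\sigma$-strongly continuous on bounded sets (see \cite[Chapter 2]{AS}). Approximating $h^{1/2}$ and squaring, we obtain a net $(x_i)$ in $\RB_{A^+}$ such that $\omega((x_i-h)^2)\to0$ for every state $\omega$ of $A$. This net is eventually in $D$, and it converges to $h$ in the weak$^*$ topology.

By the Hahn--Banach theorem there is $\varphi\in A^*$ with $\|\varphi\|\le1$ and $\varphi(x-a)\ge\dist(a,D)$ for all $x\in D$. Passing to the limit along the net gives $\|h-a\|\ge\dist(a,D)$. Hence some $x\in D$ satisfies the first inequality in \eqref{eq:step}. Put $k=\sum_j\lambda_jv_j+U_{\one-q}(x)\in\K$. By \eqref{eq:K}, \eqref{eq:peirce} and Lemma~\ref{l:atoms}$(a)$,
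\[
\|x-k\|=\|(x-h)-U_{\one-q}(x-h)\|\le5\|q\circ(x-h)\|\le5\sum_j\|x-h\|_{v_j}\le\delta .
\]
This proves the claim.

Now fix $a\in A$, $h\in\K$ and $\eps>0$. Starting from $(x_0,h_0)=(a,h)$, the claim yields $x_m\in\RB_{A^+}$ and $h_m\in\K$, for $m\ge1$, such that
\[
\|x_m-x_{m-1}\|\le\|x_{m-1}-h_{m-1}\|+2^{-m}\eps,\qquad\|x_m-h_m\|\le2^{-m}\eps .
\]
The sequence $(x_m)$ converges in $A$. Its limit $x$ lies in the closed set $\K$, and $\|x-a\|\le\|a-h\|+2\eps$.
\end{proof}

\section{Preservers of diametrical distance and pure states}\label{sec:diam}

The diameter of $\RS_{A^+}$ is at most one. As in \cite{Pe19,PS25}, for $\mathcal{S}\subseteq\RS_{A^+}$ we write
\[
\Sph(\mathcal{S})=\{b\in\RS_{A^+}:\|b-a\|=1\text{ for all }a\in\mathcal{S}\},
\]
with $\Sph(a)=\Sph(\{a\})$ and $\Sph(\varnothing)=\RS_{A^+}$. With each minimal projection $v$ we associate the sets
\[
F_v=\{a\in\RS_{A^+}:\omega_v(a)=1\},\qquad Z_v=\{a\in\RS_{A^+}:\omega_v(a)=0\}.
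\]
By Lemma~\ref{l:atoms}$(a)$, $F_v=\K(v;1)\cap A$ and $Z_v=\K(v;0)\cap\RS_{A^+}$. Thus $F_v$ is convex and non-empty, and \eqref{eq:K} shows that $a\ge v$ for $a\in F_v$, while $a\le\one-v$ for $a\in Z_v$. Every element of $\RS_{A^+}$ lies in some $F_v$.

\begin{lemma}\label{l:faces}
Let $v$ and $w$ be minimal projections. Then the following statements hold:
\begin{enumerate}[$(a)$]
\item $\Sph(F_v)=Z_v$ and $\Sph(Z_v)=F_v$.
\item If $v\ne w$, then $\dist(F_v,Z_w)=\omega_v(w)^{1/2}$.
\item If $v_1,\dots,v_n$ are mutually orthogonal minimal projections, then $\bigcap_jF_{v_j}\subseteq F_v$ if and only if $\sum_j\omega_v(v_j)=1$. In particular, $F_w\subseteq F_v$ only if $w=v$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Each element of $F_v$ is at distance one from each element of $Z_v$. For the remaining inclusions, note that if $0\le h,b\le\one$ and $\|h-b\|=1$, then some state $\rho$ of $A^{**}$ satisfies $\{\rho(h),\rho(b)\}=\{0,1\}$.

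Let $b\in\RS_{A^+}\setminus Z_v$, and put $h=\frac12(\one+v)\in\K(v;1)$. No state vanishes at $h$. The only state with value $1$ at $h$ is $\omega_v$, and $\omega_v(b)\neq0$. Hence $\|h-b\|<1$. Proposition~\ref{p:trans} gives $\dist(b,F_v)<1$, so $b\notin\Sph(F_v)$.

Let $b\in\RS_{A^+}\setminus F_v$, and choose $u$ with $b\in F_u$. Then $u\neq v$. Let $\tilde v$ be the projection given by Lemma~\ref{l:atoms}$(d)$ for the pair $(v,u)$, so that $u\le v+\tilde v$. Put
\[
h=\tfrac12(\one+\tilde v-v)\in\K(v,\tilde v;0,1).
\]
The only state vanishing at $h$ is $\omega_v$, and $\omega_v(b)\ne1$. The only state with value $1$ at $h$ is $\omega_{\tilde v}$, and
\[
\omega_{\tilde v}(b)\ge\omega_{\tilde v}(u)=\omega_u(\tilde v)=1-\omega_u(v)>0 .
\]
Again $\|h-b\|<1$. Since $\K(v,\tilde v;0,1)\cap A\subseteq Z_v$, Proposition~\ref{p:trans} shows that $b\notin\Sph(Z_v)$.

$(b)$ Let $t,\tilde v,\tilde w$ be as in Lemma~\ref{l:atoms}, and put $q=v+\tilde v=w+\tilde w$. If $a\in F_v$ and $b\in Z_w$, then $0\le v+w\le\one+a-b$. Hence $1+\sqrt t\le\|v+w\|\le1+\|a-b\|$.

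For the opposite inequality, take $a\in\K(v,\tilde v;1,0)\cap A\subseteq F_v$. Then $a=v+U_{\one-q}(a)$. The element $\tilde w+U_{\one-q}(a)$ belongs to $\K(w,\tilde w;0,1)$, and its distance to $a$ is $\|v-\tilde w\|=\sqrt t$. Since $\K(w,\tilde w;0,1)\cap A\subseteq Z_w$, Proposition~\ref{p:trans} gives $\dist(a,Z_w)\le\sqrt t$.

$(c)$ Put $q=\sum_jv_j$. By \eqref{eq:K}, every $a\in\bigcap_jF_{v_j}$ satisfies $a\ge q$. This proves the ``if'' part. Suppose that $\omega_v(q)<1$. By Lemma~\ref{l:atoms}$(b)$ there is a minimal projection $u\le\one-q$ with $\omega_v(u)>0$. Any $a$ in the non-empty set $\K(v_1,\dots,v_n,u;1,\dots,1,0)\cap A$ lies in $\bigcap_jF_{v_j}$ and satisfies $a\le\one-u$. Hence $a\notin F_v$. The last assertion follows from Lemma~\ref{l:atoms}$(c)$.
\end{proof}

The averaging and compactness argument in the next proof comes from the commutative case (see \cite{LNW21} and \cite[Section 3]{ELM}). Lemma~\ref{l:faces} makes it available in general.

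\begin{proposition}\label{p:faces}
Let $\Delta:\RS_{A^+}\to\RS_{B^+}$ be a bijection such that $\|a-b\|=1$ if and only if $\|\Delta(a)-\Delta(b)\|=1$. Then there is a bijection $v\mapsto v'$ from the minimal projections of $A^{**}$ onto those of $B^{**}$ such that
\[
\Delta(F_v)=F_{v'}\qquad\text{and}\qquad\Delta(Z_v)=Z_{v'} .
\]
\end{proposition}

\begin{proof}
The hypothesis says that $\Delta(\Sph(\mathcal S))=\Sph(\Delta(\mathcal S))$ for every $\mathcal S\subseteq\RS_{A^+}$. Fix $v$, take $a_1,\dots,a_n\in F_v$, and let $a\in F_v$ be their arithmetic mean. If $c\in\Sph(a)$, then $1\le\frac1n\sum_i\|c-a_i\|$, and so $\|c-a_i\|=1$ for every $i$. Thus $\Sph(a)\subseteq\Sph(a_i)$. Choose $u$ with $\Delta(a)\in F_u$. Then
\[
Z_u\subseteq\Sph(\Delta(a))\subseteq\Sph(\Delta(a_i)),
\]
and therefore $\Delta(a_i)\in\Sph(Z_u)=F_u$ for every $i$.

We have shown that the weak$^*$-compact faces $\{\rho\in Q(B):\rho(\Delta(b))=1\}$, with $b\in F_v$, have the finite intersection property. Their intersection is a non-empty compact face which does not contain $0$. By the Krein--Milman theorem it contains a pure state $\omega_{v'}$. This means that $\Delta(F_v)\subseteq F_{v'}$.

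The same argument for $\Delta^{-1}$ gives $w$ with $F_v\subseteq\Delta^{-1}(F_{v'})\subseteq F_w$. By Lemma~\ref{l:faces}$(c)$, $w=v$, and so $\Delta(F_v)=F_{v'}$. By the same lemma $v'$ is unique, and the map obtained from $\Delta^{-1}$ is the inverse of $v\mapsto v'$. Finally, $\Delta(Z_v)=\Delta(\Sph(F_v))=\Sph(F_{v'})=Z_{v'}$.
\end{proof}

\section{Surjective isometries between positive spheres of JB$^*$-algebras}\label{sec:main}

In this section $\Delta:\RS_{A^+}\to\RS_{B^+}$ is a bijection satisfying
\begin{equation}\label{eq:H}
\|\Delta(a)-\Delta(b)\|\le\|a-b\|\ \text{ for all }a,b,\ \text{ with equality whenever }\|a-b\|=1 .
\end{equation}
Every surjective isometry has this property. Since all distances are at most one, Proposition~\ref{p:faces} applies to $\Delta$, and we keep its notation $v\mapsto v'$. We first show that $\Delta$ preserves eigenvalues.

\begin{lemma}\label{l:eigen}
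Let $a\in\RS_{A^+}$, and let $v$ be a minimal projection with $v\circ a=\lambda v$. Then $v'\circ\Delta(a)=\lambda v'$.
\end{lemma}

\begin{proof}
Note that $\lambda=\omega_v(a)\in[0,1]$. The case $\lambda=1$ is contained in Proposition~\ref{p:faces}, so we assume $\lambda<1$. Choose $w$ with $a\in F_w$. Since $\|\one-a\|_w=0$, the Cauchy--Schwarz inequality gives $(1-\lambda)\omega_w(v)=\omega_w(v\circ(\one-a))=0$. Thus $v\perp w$, and $a\in\K(v,w;\lambda,1)$. By \eqref{eq:K},
\[
a-\lambda v\in\K(v,w;0,1)\qquad\text{and}\qquad a+(1-\lambda)v\in\K(v,w;1,1).
\]
Proposition~\ref{p:trans} yields $\dist(a,Z_v)\le\lambda$ and $\dist(a,F_v)\le1-\lambda$. As $\Delta$ is non-expansive, the element $b=\Delta(a)$ satisfies
\[
\dist(b,Z_{v'})\le\lambda\qquad\text{and}\qquad\dist(b,F_{v'})\le1-\lambda .
\]
The seminorm $\|\cdot\|_{v'}$ vanishes on $Z_{v'}$, so the first inequality gives $\omega_{v'}(b^2)\le\lambda^2$. The second one gives $\omega_{v'}(b)\ge\lambda$. Consequently
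\[
\|b-\lambda\one\|_{v'}^2=\omega_{v'}(b^2)-2\lambda\,\omega_{v'}(b)+\lambda^2\le0,
\]
and Lemma~\ref{l:atoms}$(a)$ concludes the proof.
\end{proof}

\begin{lemma}\label{l:prob}
Let $v_1,\dots,v_n$ be mutually orthogonal minimal projections, and let $v$ be a minimal projection with $\sum_j\omega_v(v_j)=1$. Then $v_1',\dots,v_n'$ are mutually orthogonal, and $\omega_{v'}(v_j')=\omega_v(v_j)$ for every $j$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:faces}$(b)$ and the non-expansiveness of $\Delta$, we have $\omega_{u'}(w')\le\omega_u(w)$ for all minimal projections $u,w$. Hence the $v_j'$ are mutually orthogonal, and $\omega_{v'}(v_j')\le\omega_v(v_j)$. By Lemma~\ref{l:faces}$(c)$, $\bigcap_jF_{v_j}\subseteq F_v$. Applying $\Delta$ gives $\bigcap_jF_{v_j'}\subseteq F_{v'}$, and so $\sum_j\omega_{v'}(v_j')=1$. None of the inequalities $\omega_{v'}(v_j')\le\omega_v(v_j)$ can therefore be strict.
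\end{proof}

An element of $\RS_{A^+}$ may have too few eigenvectors to be determined by them. However, after a small perturbation, any given pure state is supported on finitely many of them. This leads to the main result.

\begin{theorem}\label{t:main}
Let $\CA$ and $\CB$ be JB$^*$-algebras. Let $\Delta:\RS_{\CA^+}\to\RS_{\CB^+}$ be a surjective isometry or, more generally, a bijection satisfying \eqref{eq:H}. Then $\Delta$ has a unique extension to a Jordan $^*$-isomorphism from $\CA$ onto $\CB$.
\end{theorem}

\begin{proof}
We claim that
\begin{equation}\label{eq:key}
\omega_{v'}(\Delta(a))=\omega_v(a)\qquad\text{for all }a\in\RS_{A^+}\text{ and all minimal projections }v .
\end{equation}
Fix $a$, $v$ and $\eps>0$. Partition $[0,1]$ into non-degenerate intervals $I_1,\dots,I_m$ of length at most $\eps$, with $1\in I_1$. Choose $\lambda_j\in I_j$, with $\lambda_1=1$. Let $p_j\in A^{**}$ be the spectral projection of $a$ corresponding to $I_j$. Then $\sum_jp_j=\one$, and $h=\sum_j\lambda_jp_j$ satisfies $0\le h\le\one$ and $\|a-h\|\le\eps$.

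The projection $p_1$ dominates some minimal projection. Indeed, $\one-p_1$ is dominated by a multiple of $\one-a$. So $\omega_w(p_1)=1$ whenever $a\in F_w$, and Lemma~\ref{l:atoms}$(b)$ applies.

Let $J=\{1\}\cup\{j:\omega_v(p_j)>0\}$. For each $j\in J$ choose a minimal projection $v_j\le p_j$ with $\omega_v(v_j)=\omega_v(p_j)$. This is possible by Lemma~\ref{l:atoms}$(b)$; if $\omega_v(p_1)=0$, any minimal projection below $p_1$ serves as $v_1$. The $v_j$ are mutually orthogonal, and
\[
\sum_{j\in J}\omega_v(v_j)=1,\qquad v_j\circ h=\lambda_jv_j\quad(j\in J).
\]
By Proposition~\ref{p:trans} there is $x\in\RB_{A^+}$ with $\|x-a\|\le2\eps$ and $v_j\circ x=\lambda_jv_j$ for all $j\in J$. Since $\lambda_1=1$, we have $x\in\RS_{A^+}$.

Lemma~\ref{l:eigen} gives $v_j'\circ\Delta(x)=\lambda_jv_j'$ for all $j\in J$. By Lemma~\ref{l:prob}, $\sum_{j\in J}v_j'$ is a projection at which $\omega_{v'}$ takes the value $1$. Using \eqref{eq:support} in both algebras, and Lemma~\ref{l:prob} once more, we obtain
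\[
\omega_{v'}(\Delta(x))=\sum_{j\in J}\lambda_j\,\omega_{v'}(v_j')=\sum_{j\in J}\lambda_j\,\omega_v(v_j)=\omega_v(x).
\]
Since $\|\Delta(x)-\Delta(a)\|\le\|x-a\|\le2\eps$, it follows that $|\omega_{v'}(\Delta(a))-\omega_v(a)|\le4\eps$. This proves \eqref{eq:key}.

The positive spheres span $A$ and $B$, and the pure states determine the norm and the order. Hence \eqref{eq:key} shows that
\[
\Phi\Big(\sum_i\alpha_ia_i\Big):=\sum_i\alpha_i\Delta(a_i)\qquad(\alpha_i\in\mathbb{R},\ a_i\in\RS_{A^+})
\]
is a well-defined linear isometry from $A$ onto $B$ with $\Phi(A^+)=B^+$. Its bitranspose $\Phi^{**}$ is again a surjective isometry and an order isomorphism. It maps $\one$ to $\one$, because $\one$ is the largest element of the closed unit ball. A unital surjective linear isometry between unital JB-algebras is a Jordan isomorphism \cite{WY}. Thus $\Phi$ is a Jordan isomorphism, and its complexification is a Jordan $^*$-isomorphism from $\CA$ onto $\CB$ which extends $\Delta$. The extension is unique because $\RS_{\CA^+}$ spans $\CA$.
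\end{proof}

Non-expansiveness cannot be omitted from \eqref{eq:H}. The bijection $a\mapsto a^2$ of $\RS_{A^+}$ maps each $F_v$ and each $Z_v$ onto itself, so it preserves the distance $1$ in both directions. It has no linear extension even when $\CA=\mathbb{C}^2$.

\begin{corollary}
Every surjective isometry between the positive spheres of two C$^*$-algebras, or of two JBW$^*$-algebras with arbitrary type $I_2$ parts, extends uniquely to a Jordan $^*$-isomorphism.
\end{corollary}

\section{Surjective isometries between positive spheres of order unit spaces}\label{sec:ous}

An \emph{order unit space} is a real ordered vector space $X$ with an Archimedean order unit $\one\neq0$, normed by $\|x\|=\inf\{\lambda>0:-\lambda\one\le x\le\lambda\one\}$. We do not assume completeness. The states of $X$ form a weak$^*$-compact convex set. Let $M(x)$ and $m(x)$ denote the largest and the smallest value of a state at $x$. Then $\|x\|=\max\{M(x),-m(x)\}$, and $x\ge0$ if and only if $m(x)\ge0$ (see \cite[\S II.1]{Alfsen}).

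There is no spectral theory in this setting, and the method of the previous sections is not available. We shall prove linearity near the unit and then propagate it. The first step is a metric characterization of the unit.

\begin{lemma}\label{l:unit}
Let $X$ be an order unit space. For $e\in\RS_{X^+}$ put $G_e=\{a\in\RS_{X^+}:\|a-e\|<1\}$. Then $e=\one$ if and only if $G_e$ is dense in $\RS_{X^+}$ and contains no two points at distance one.
\end{lemma}

\begin{proof}
We have $G_{\one}=\{a\in\RS_{X^+}:m(a)>0\}$. This set contains $(1-t)a+t\one$ for all $a\in\RS_{X^+}$ and $0<t\le1$, so it is dense. Any two of its points satisfy $\|a-b\|\le1-\min\{m(a),m(b)\}<1$.

Conversely, suppose that $e\ne\one$ and that $G_e$ is dense. Put $\mu=m(e)<1$. If $\mu>0$, then $b=(e-\mu\one)/(1-\mu)$ lies in $\RS_{X^+}$, and $\|b-e\|=\mu$ (compare \cite[Lemma 2.2]{PS26}). Thus $b,\one\in G_e$, while $\|b-\one\|=1$.

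If $\mu=0$, then $\one-e\in\RS_{X^+}$. Choose $c\in G_e$ with $\|c-(\one-e)\|<\frac14$. Then $\frac34<\|\one-c\|\le1$, and $b=(\one-c)/\|\one-c\|\in\RS_{X^+}$ satisfies $\|b-e\|<\frac12$. Thus $b,c\in G_e$. A state with value $1$ at $c$ vanishes at $b$, so $\|b-c\|=1$.
\end{proof}

For $r>0$ we set
\[
C_X(r)=\{x\in X:m(x)=0,\ \|x\|\le r\},\qquad\text{so that}\qquad C_X(1)=\one-\RS_{X^+}.
\]
As in \cite{PS25}, linearity will come from Mankiewicz's theorem \cite{Mank}: a surjective isometry between closed convex subsets with non-empty interior of two real normed spaces extends to a surjective affine isometry between the spaces. The sets $C_X(r)$ have empty interior, so we must first recover $M(y-x)$ from the metric. A step of this kind also occurs in Lin's work on $C^1([0,1])$ \cite{Lin}.

\begin{proposition}\label{p:local}
Let $X$ and $Y$ be order unit spaces, and let $\phi:C_X(1)\to C_Y(1)$ be a surjective isometry with $\phi(0)=0$. Then there is a unital surjective linear isometry $\Phi:X\to Y$ which agrees with $\phi$ on $C_X(\frac12)$.
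\end{proposition}

\begin{proof}
We claim that, for $x\ne y$ in $C_X(\frac12)$,
\begin{equation}\label{eq:onesided}
M(y-x)=\max\big\{\|z-x\|-\|z-y\|:z\in C_X(1),\ \|z\|=1\big\}.
\end{equation}
For such $z$ we have $M(z-x)\ge\frac12\ge M(x-z)$. Hence $\|z-x\|=M(z-x)$, and likewise $\|z-y\|=M(z-y)$. The subadditivity of $M$ gives the inequality ``$\ge$''.

Since $m(x)=m(y)$, the element $y-x$ is not a multiple of $\one$. The value of $M-m$ at $y+t(y-x)$ is therefore a continuous function of $t\geq 0$ which is at most $\frac12$ at $t=0$ and tends to infinity. So there are $t>0$ and $c\in\mathbb{R}$ such that $z=y+t(y-x)+c\one$ satisfies $m(z)=0$ and $M(z)=1$. For this $z$,
\[
M(z-x)=(1+t)M(y-x)+c\qquad\text{and}\qquad M(z-y)=tM(y-x)+c .
\]
This proves \eqref{eq:onesided}.

The map $\phi$ preserves norms, and \eqref{eq:onesided} holds in $Y$ too. It follows that $\phi$ maps $C_X(\frac12)$ onto $C_Y(\frac12)$, and that $M(\phi(y)-\phi(x))=M(y-x)$ for all $x,y\in C_X(\frac12)$.

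The set $W_X=\{u\in X:M(u)-m(u)\le\frac12\}$ is closed and convex, and contains the ball of radius $\frac14$. Each of its elements is uniquely of the form $x+t\one$ with $x\in C_X(\frac12)$ and $t\in\mathbb{R}$. Hence $\Phi(x+t\one):=\phi(x)+t\one$ defines a bijection from $W_X$ onto $W_Y$. It satisfies $M(\Phi(u_1)-\Phi(u_2))=M(u_1-u_2)$ for all $u_1,u_2\in W_X$, so it is an isometry. It also fixes $0$ and $\one$, and Mankiewicz's theorem provides the required extension.
\end{proof}

The next lemma allows us to enlarge the radius $\frac12$ by a fixed factor.

\begin{lemma}\label{l:unique}
Let $z,z'\in C_X(1)$ with $\|z\|=\|z'\|=s>0$. If $\|x-z\|=\|x-z'\|$ for every $x\in C_X(\frac{39}{40}s)$, then $z=z'$.
\end{lemma}

\begin{proof}
By homogeneity we may assume that $s=1$. Put $\eps=\frac1{20}$ and $r=1-\frac\eps2=\frac{39}{40}$. Let $w=z'-z$, and suppose that $\beta=\|w\|>0$. Taking $x=rz$ in the hypothesis gives $\beta\le2(1-r)=\eps$. For $\tau\ge0$ set
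\[
y_\tau=(1-\eps)z'+\tau w,\qquad c_\tau=-m(y_\tau).
\]
A state vanishing at $z'$ is non-positive at $w$, so $c_\tau\ge0$. Also $c_\tau\le\tau\beta$. We call $\tau$ \emph{admissible} if $c_\tau\le\frac\eps2$ and $M(y_\tau)+c_\tau\le r$. We claim that every admissible $\tau$ satisfies
\begin{equation}\label{eq:adm}
-\eps(\one-z')\le\tau w\le\eps z'+(\eps-2c_\tau)\one .
\end{equation}

Indeed, $x=y_\tau+c_\tau\one$ lies in $C_X(r)$. By hypothesis, the element
\[
u=x-z'=\tau w+c_\tau\one-\eps z'
\]
satisfies $\|u+w\|=\|u\|$. Take a state $\omega$ with $|\omega(u)|=\|u\|$. If $\omega(u)=\|u\|$, then $\omega(w)\le0$, and hence $\|u\|\le c_\tau\le\eps-c_\tau$. If $\omega(u)=-\|u\|$, then $\omega(w)\ge0$, and again $\|u\|\le\eps-c_\tau$. The inequality $\|u\|\le\eps-c_\tau$ is precisely \eqref{eq:adm}.

The number $\tau=\eps/(4\beta)$ is admissible, because $c_\tau\le\frac\eps4$ and $M(y_\tau)\le1-\frac{3\eps}4$. So \eqref{eq:adm} gives $-w\le4\beta(\one-z')$. The hypotheses are symmetric in $z$ and $z'$, and thus we also have
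\begin{equation}\label{eq:top}
w\le4\beta(\one-z).
\end{equation}

Now let $0\le\tau\le3\eps/\beta$, and put $\sigma=\tau+1-\eps$. Then
\begin{equation}\label{eq:sigma}
y_\tau=(1-\eps)z+\sigma w,\qquad 0<\sigma\beta\le4\eps .
\end{equation}
By \eqref{eq:top}, $y_\tau\le(1-\eps)z+16\eps(\one-z)\le(1-\eps)\one$. In this range, therefore, $\tau$ is admissible as soon as $c_\tau\le\frac\eps2$. On the other hand, \eqref{eq:adm} implies that $\tau\beta\le2\eps$ for every admissible $\tau$. Hence $c_\tau>\frac\eps2$ at $\tau=3\eps/\beta$. Since $c_0=0$, continuity gives $\tau_0\in(0,3\eps/\beta)$ with $c_{\tau_0}=\frac\eps2$.

This $\tau_0$ is admissible, and $\tau_0\beta\ge c_{\tau_0}=\frac\eps2$. By \eqref{eq:adm}, $\tau_0w\le\eps z'$, and so $w\le2\beta z'$. By symmetry, $-w\le2\beta z$. Inserting this into \eqref{eq:sigma}, we obtain
\[
y_{\tau_0}\ge(1-\eps-2\sigma\beta)z\ge(1-9\eps)z\ge0,
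\]
which contradicts $c_{\tau_0}>0$.
\end{proof}

\begin{theorem}\label{t:ous}
Let $X$ and $Y$ be order unit spaces. Then every surjective isometry $\Delta:\RS_{X^+}\to\RS_{Y^+}$ has a unique extension to a linear map $\Phi:X\to Y$. This map is a unital isometric order isomorphism from $X$ onto $Y$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:unit}, $\Delta(\one)=\one$. Hence $\phi(x)=\one-\Delta(\one-x)$ defines a surjective isometry from $C_X(1)$ onto $C_Y(1)$ with $\phi(0)=0$. Let $\Phi$ be the map given by Proposition~\ref{p:local}. As a unital surjective isometry it induces a bijection between the states. So it preserves $M$ and $m$, and it is an order isomorphism. Thus $\psi=\Phi^{-1}\circ\phi$ is an isometry of $C_X(1)$ onto itself which fixes every point of $C_X(\frac12)$.

Suppose that $\psi$ fixes every point of $C_X(r)$, and let $z\in C_X(1)$ with $0<s=\|z\|\le\frac{40}{39}r$. Then $\|\psi(z)\|=s$, and $\|x-\psi(z)\|=\|x-z\|$ for all $x\in C_X(\frac{39}{40}s)$. Lemma~\ref{l:unique} gives $\psi(z)=z$. After finitely many such steps we conclude that $\psi$ is the identity on $C_X(1)$. Therefore $\Delta(a)=\one-\Phi(\one-a)=\Phi(a)$ for all $a\in\RS_{X^+}$. Uniqueness holds because $\RS_{X^+}$ spans $X$.
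\end{proof}

The self-adjoint part of an operator system is an order unit space. So is the space $\mathrm{Aff}(K)$ of continuous affine real functions on a compact convex set $K$, and its state space is affinely homeomorphic to $K$ \cite[\S II.1]{Alfsen}. This gives the following consequences.

\begin{corollary}
The following statements hold:
\begin{enumerate}[$(a)$]
\item Every surjective isometry between the positive spheres of two unital operator systems extends uniquely to a unital complex linear order isomorphism.
\item Two compact convex sets $K$ and $L$ are affinely homeomorphic if and only if the positive spheres of $\mathrm{Aff}(K)$ and $\mathrm{Aff}(L)$ are isometric.
\end{enumerate}
\end{corollary}

Some link between the norm and the order is indispensable in these results. Take two planes whose unit balls are a square and a regular hexagon, and order each by the cone spanned by a segment of length $\frac12$ lying in its unit sphere. The positive spheres are then isometric, but the spaces are not. The natural class containing both JB-algebras and order unit spaces is that of spaces with an approximate order unit norm. We do not know whether the extension theorem holds throughout that class.

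\end{document}
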